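# Distance from Unitarity in Neutrino Oscillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonunitary mixing matrix $U$ is hidden if a unitary scenario reproduces its oscillation probabilities. Fong showed that a diagonal $UU^\dagger$ is sufficient, when the matter potential is specified between normalized flavor states. We go beyond this condition by computing the distance from unitarity: the largest probability difference, over all matter profiles, from the best unitary scenario with all its parameters free. We first give the necessary and sufficient condition for exact hiding, both for Fong's potential and for the one that follows from the weak Lagrangian. If the unitary scenario may have nonstandard matter interactions, we obtain the distance exactly, for any number $n\ge3$ of flavors, in terms of the overlaps of the flavor states. If its interactions are standard, the distance at column depth $X$ is $\sin\min(\kappa X,\pi/2)$, up to a term of first order in the nonunitarity that is uniform in $X$. The rate $\kappa$ is an explicit function of $UU^\dagger$. Whenever $\kappa\neq0$, arbitrarily small nonunitarity gives the maximal distance 1 at unlimited depth.

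## I. Introduction

The three-flavor description of neutrino oscillation rests on a unitary mixing matrix. If the light neutrinos mix with states too heavy to be produced, the matrix $U$ entering the charged current is no longer unitary [1–3]. The flavor states then overlap, and the matter potential is modified as well. Since the masses and mixing parameters are themselves fitted to oscillation data, part of these effects can be absorbed by a unitary scenario. We ask how large the remainder is.

Fong [1] proved that nothing remains, in any matter potential, if $UU^\dagger$ is diagonal. He also argued that the effects are in general proportional to its off-diagonal elements. His potential is defined by its matrix elements between normalized flavor states.

The potential derived from the weak Lagrangian [2,3] behaves differently. A common rescaling of $U$ is still invisible when the Fermi constant is taken from muon decay [4]. However, Blennow *et al.* [5] found at leading order that isoscalar matter is sensitive to $(UU^\dagger)_{\tau\tau}-(UU^\dagger)_{\mu\mu}$, an effect since used in an analysis of DeepCore data [6]. The propagation effects can be mapped to nonstandard interactions (NSI) [3], and unitarity tests in matter have been proposed [7]. To our knowledge, these works do not determine how well the best unitary scenario performs over arbitrary profiles.

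We establish three results.

1. With the Lagrangian potential and neutron-to-electron ratio $Y$, nonunitarity is exactly hidden if and only if
$$UU^\dagger=c\,\mathrm{diag}(r^2,1,1),\qquad r=1\ \text{ or }\ r=\frac{Y}{2-Y}.\tag{1}$$
With Fong's potential, his condition is also necessary.

2. The distance from unitary scenarios with arbitrary NSI is
$$\mathcal D_{\rm NSI}=\sin\min(2\theta_*,\pi/2).\tag{2}$$
Here $\theta_*$ is the smallest angle within which the flavor states can be moved to an orthonormal basis.

3. The distance from standard unitary scenarios, over profiles of column depth at most $X$, is
$$\mathcal D_{\rm std}(X)=\sin\min(\kappa X,\pi/2)+O(\epsilon),\qquad \epsilon=\|UU^\dagger-I\|,\tag{3}$$
uniformly in $X$.

The theorem of Ref. [1] corresponds to zero distance. The precise hypotheses, which are mild nondegeneracy conditions, are given with each theorem.

Several of our tools come from elsewhere. Exact equivalence of controllable quantum systems is studied in Refs. [8,9], and the Lie algebra argument we use is standard in simultaneous control [10]. The spread of a difference of Hamiltonians is known to set their discrimination time when arbitrary controls are available [11]. Our problem differs in that matter and vacuum are the only controls, they act differently in the two scenarios, and the unitary scenario is unknown. Column depth was identified as a resource for flavor conversion in Ref. [12]. Our lower bound uses the periodicity in the refraction length that also underlies the magic baseline [13].

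Section II defines the models and Section III collects two lemmas. Exact hiding is treated in Section IV, and Eqs. (2) and (3) are proved in Section V. Section VI gives explicit three-flavor results and the comparison with light sterile neutrinos. We conclude in Section VII.

## II. Models

### A. High scale nonunitarity

Let $U$ be an invertible $n\times n$ matrix with $n\ge3$, and define
$$K=UU^\dagger,\qquad \overline U_{\alpha i}=\frac{U_{\alpha i}}{\sqrt{K_{\alpha\alpha}}},\qquad |\nu_\alpha\rangle=\sum_i\overline U^*_{\alpha i}|\nu_i\rangle,\qquad \mathcal N_{\alpha\beta}=\langle\nu_\alpha|\nu_\beta\rangle .$$
Thus $\mathcal N=\overline U\,\overline U^\dagger$. In the orthonormal mass basis,
$$i\frac{dS}{dx}=[\Delta+v(x)W]\,S,\qquad P_{\beta\alpha}=|\langle\nu_\beta|S|\nu_\alpha\rangle|^2 ,\tag{4}$$
with $S(0)=I$ and $\Delta=\mathrm{diag}(m_i^2)/2E$. The profile is $v=\sqrt2G_\mu N_e\ge0$, where $N_e$ is the electron density and $G_\mu$ is the Fermi constant measured in muon decay.

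Theorems 2 and 3 hold for general Hermitian $W$. For three flavors, let $V=\mathrm{diag}(1-Y/2,-Y/2,-Y/2)$ with $0<Y<2$. We keep $Y$ fixed unless stated otherwise. The two potentials of interest are
$$W_{\rm L}=\frac{U^\dagger VU}{\sqrt{K_{ee}K_{\mu\mu}}},\qquad W_{\rm F}=\overline U^{-1}V\,\overline U^{\dagger,-1}.\tag{5}$$
The first follows from the Lagrangian, with $G_\mu=G_F\sqrt{K_{ee}K_{\mu\mu}}$ [2,5]. The second is that of Ref. [1]. Both have one positive and two negative eigenvalues, and both equal $|\nu_e\rangle\langle\nu_e|-Y/2$ for unitary $U$.

The probability in Eq. (4) is the one used in Refs. [2,5]. Ref. [1] replaces the final-state projectors by positive operators $\Pi_\beta$ that sum to $I$ and differ from the projectors by $O(\|\mathcal N-I\|)$. This shifts every probability by $O(\epsilon)$, uniformly in the profile, so Eq. (3) holds for both prescriptions. Theorem 1 also covers both. The other exact expressions refer to Eq. (4).

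### B. Unitary scenarios

A *rival* is a unitary scenario with its own $\Delta'$, its own potential $W'$, and orthonormal flavor states $u_\alpha$. It gives $S'$ and $P'_{\beta\alpha}$ through Eq. (4). Its masses and mixing parameters are unrestricted. Multiples of $I$ in a Hamiltonian are irrelevant and will be dropped.

- A *standard* rival has $n$ states and $W'=|u_e\rangle\langle u_e|$.
- An *NSI* rival has $n$ states and any Hermitian $W'$.

The column depth is $X=\int v\,dx$. It is about $0.7$ for 1300 km of crust and about $20$ for the diameter of the Earth. We define
$$\mathcal D_{\rm std}(X)=\inf_{\text{standard rivals}}\ \sup_{\int v\,dx\le X}\ \max_{\alpha,\beta}|P_{\beta\alpha}-P'_{\beta\alpha}| .\tag{6}$$
The distance $\mathcal D_{\rm NSI}$ is defined in the same way, with NSI rivals and no limit on the depth.

We work at fixed energy and allow any density. This is equivalent to bounding the density and allowing any energy, since $E\to\lambda E$, $v(x)\to v(x/\lambda)/\lambda$ preserves $S$, $S'$ and $X$.

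## III. Generic evolution in matter

### A. Angles between states

For unit vectors, $\angle(\psi,\phi)=\arccos|\langle\psi|\phi\rangle|$ is a unitarily invariant metric on rays. We write $\mathrm{spr}\,A$ for the largest minus the smallest eigenvalue of a Hermitian matrix $A$, and
$$\mathsf s(z)=\sin\min(z,\pi/2).$$
We will often use
$$\cos^2a-\cos^2b=\sin(b-a)\sin(b+a).\tag{7}$$

**Lemma 1.** *If $H(x)$ and $\widetilde H(x)$ generate $S$ and $\widetilde S$, then $\angle(S\psi,\widetilde S\psi)\le\frac12\int\mathrm{spr}(H-\widetilde H)\,dx$ for every unit vector $\psi$.*

*Proof.* The vector $\widetilde S^\dagger S\psi$ evolves with the Hamiltonian $\widetilde S^\dagger(H-\widetilde H)\widetilde S$. The angular speed of a state equals the standard deviation of its Hamiltonian [14], which is at most half the spread. ∎

Consider a rival with $\Delta'=\Delta$, and put $\theta_\alpha=\angle(\nu_\alpha,u_\alpha)$. By the triangle inequality, $\angle(\nu_\beta,S\nu_\alpha)$ and $\angle(u_\beta,S'u_\alpha)$ differ by at most $\theta_\beta+\theta_\alpha+\angle(Su_\alpha,S'u_\alpha)$. Lemma 1 and Eq. (7) then give
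$$|P_{\beta\alpha}-P'_{\beta\alpha}|\le\mathsf s\Big(\theta_\alpha+\theta_\beta+\tfrac12\int v\,\mathrm{spr}(W-W')\,dx\Big).\tag{8}$$
This bound also holds for antineutrinos and for $x$-dependent $W$ and $W'$.

### B. Slabs and gaps

A layer of length $\delta$ with $v=t/\delta$ evolves by $e^{-i(\delta\Delta+tW)}$. As $\delta\to0$ it becomes a *slab* $e^{-itW}$ of depth $t\geq0$.

A vacuum *gap* evolves by $e^{-i\ell\Delta}$ and costs no depth. We may allow negative $\ell$. Indeed, by Dirichlet's approximation theorem, there are arbitrarily large lengths at which the vacuum evolutions of the model and of a given rival are both arbitrarily close to $I$.

A *word* is a finite sequence of slabs and gaps. For each rival, a word is a limit of actual profiles of the same depth, simultaneously in both scenarios. Words may therefore be used in the supremum in Eq. (6).

We call a scenario *controllable* if the traceless parts of $i\Delta$ and $iW$ generate the Lie algebra $su(n)$.

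**Lemma 2.** *Let the $m_i^2$ be distinct, and let $w$ be a unit vector with nonzero components in the mass basis. Then the scenario with potential $W_0=|w\rangle\langle w|$ is controllable. Moreover, there is an integer $m$ such that every unitary matrix is, up to a phase, the evolution matrix of a word with $m$ slabs of depths in $[0,2\pi)$. One value of $m$ serves for a neighborhood of $w$.*

The proof is in Appendix A. Controllability is an open condition. It therefore holds for both potentials in Eq. (5) when the $m_i^2$ are distinct and $U$ is sufficiently close to a unitary matrix with all $U_{ei}\ne0$.

## IV. Exactly hidden nonunitarity

**Theorem 1.** *Let $n=3$, and let the off-diagonal elements of $\mathcal M=\overline U\,\mathrm{diag}(m_i^2)\,\overline U^\dagger$ be nonzero. The following are equivalent.*

1. *A standard rival reproduces all probabilities at one constant density $v>0$, for energies and baselines $(E,L)$ in an open set.*
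2. *A standard rival reproduces all probabilities for all energies and profiles.*
3. *For $W_{\rm F}$, the matrix $K$ is diagonal. For $W_{\rm L}$, it has the form (1).*

*Proof.* Assume statement 1. The probabilities are analytic in $L$ and $1/E$, so they agree for all values of these variables.

At $L=0$ we get $|\mathcal N_{\alpha\beta}|^2=\delta_{\alpha\beta}$, so $K$ is diagonal. The prescription of Ref. [1] leads to the same conclusion. There, $\langle\nu_\alpha|\Pi_\beta|\nu_\alpha\rangle=\delta_{\alpha\beta}$ and $0\le\Pi_\beta\le I$ imply $\Pi_\beta\nu_\alpha=\delta_{\alpha\beta}\nu_\alpha$, and hence orthogonality.

The flavor basis is now orthonormal and $W$ is diagonal in it, with entries $W_\alpha$. For $W_{\rm F}$ nothing more is needed. For $W_{\rm L}$ we have $W_\alpha=V_{\alpha\alpha}K_{\alpha\alpha}/\sqrt{K_{ee}K_{\mu\mu}}$. Expanding the amplitude to first order in $1/E$ gives, for $\alpha\ne\beta$,
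$$P_{\beta\alpha}=\frac{|\mathcal M_{\beta\alpha}|^2}{E^2}\,\frac{\sin^2[v(W_\alpha-W_\beta)L/2]}{v^2(W_\alpha-W_\beta)^2}+O(E^{-3}),\tag{9}$$
with the limit understood if $W_\alpha=W_\beta$.

The $L$ dependence of Eq. (9) fixes $|W_\alpha-W_\beta|$. Agreement with a standard rival thus requires $W_\mu=W_\tau$ and $|W_e-W_\mu|=1$. The first condition is $K_{\mu\mu}=K_{\tau\tau}$. Since $W_e>0>W_\mu$, the second is, with $r=\sqrt{K_{ee}/K_{\mu\mu}}$,
$$0=W_e-W_\mu-1=\frac{(r-1)\,[(2-Y)r-Y]}{2r}.\tag{10}$$
This proves statement 3.

Under statement 3, $\overline U$ is unitary and $W=|\nu_e\rangle\langle\nu_e|$ up to a multiple of $I$. This gives statement 2, which implies statement 1. ∎

The implication $3\Rightarrow2$ for $W_{\rm F}$ is Fong's theorem. For $W_{\rm L}$, the root $r=1$ is the rescaling of Ref. [4], while the second root is an additional exact degeneracy. The roots merge at $Y=1$. This explains the first-order cancellation in isoscalar matter found in Ref. [5], and shows that it fails at second order.

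## V. Distance from unitarity

### A. With nonstandard interactions

Define
$$\theta_*=\min_{\{u_\alpha\}\ \text{orthonormal}}\ \max_\alpha\angle(\nu_\alpha,u_\alpha).$$
Appendix B shows that
$$\cos\theta_*=\min_Q\ \mathrm{Tr}\sqrt{Q\,\mathcal N Q},\tag{11}$$
where $Q$ runs over nonnegative diagonal matrices of unit trace.

**Theorem 2.** *Let the nonunitary scenario be controllable. For an NSI rival, let $d_{\beta\alpha}$ be the supremum of $|P_{\beta\alpha}-P'_{\beta\alpha}|$ over all profiles. Then one of the following holds.*

*(a) $d_{\beta\alpha}=1$ in every channel.*

*(b) There is a unitary (upper sign) or antiunitary (lower sign) operator $R$ such that $\Delta'=\pm R\Delta R^{-1}$ and $W'=\pm RWR^{-1}$, up to multiples of $I$. In this case*
$$d_{\beta\alpha}=\mathsf s(\theta_\alpha+\theta_\beta),\qquad\theta_\alpha=\angle(\nu_\alpha,R^{-1}u_\alpha).\tag{12}$$

*Consequently $\mathcal D_{\rm NSI}=\mathsf s(2\theta_*)$.*

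*Proof.* Let $\mathcal G\subset PU(n)\times PU(n)$ be the closure of the set of pairs $(S,S')$, where $PU(n)$ is the unitary group modulo phases. Profiles can be concatenated, so $\mathcal G$ is a closed subsemigroup of a compact group. It is therefore a compact Lie group.

Its Lie algebra $\mathfrak g\subset su(n)\oplus su(n)$ contains the traceless parts of $(i\Delta,i\Delta')$ and $(iW,iW')$. By controllability, $\mathfrak g$ projects onto the first summand. Hence $\{A:(A,0)\in\mathfrak g\}$ is an ideal of the simple algebra $su(n)$, and is either everything or zero.

If it is everything, then $(S,I)\in\mathcal G$ for every $S$. At such a point the rival gives $P'_{\beta\alpha}=\delta_{\beta\alpha}$, while $S$ can be chosen to give $P_{\beta\alpha}=1-\delta_{\beta\alpha}$. This is case (a).

If it is zero, the second projection of $\mathfrak g$ is injective. Counting dimensions, both projections are isomorphisms, so $\mathfrak g$ is the graph of an automorphism of $su(n)$. Every such automorphism is conjugation by a unitary or antiunitary $R$. This gives the relations in (b), and $S'=RSR^{-1}$ up to a phase for every profile.

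Rename $R^{-1}u_\alpha$ as $u_\alpha$. Then $P'_{\beta\alpha}=|\langle u_\beta|S|u_\alpha\rangle|^2$, and $S$ ranges over a dense subset of $PU(n)$. Eq. (8) gives $d_{\beta\alpha}\le\mathsf s(\sigma)$ with $\sigma=\theta_\alpha+\theta_\beta$.

To attain this bound, choose phases so that $\langle\nu_\gamma|u_\gamma\rangle=\cos\theta_\gamma$ for all $\gamma$. Write $u_\beta=\cos\theta_\beta\,\nu_\beta+\sin\theta_\beta\,y$ with a unit vector $y\perp\nu_\beta$. A unitary matrix can map $(\nu_\alpha,u_\alpha)$ to any pair of unit vectors with the same inner product.

- If $\sigma\le\pi/2$, put $e(\phi)=\cos\phi\,\nu_\beta-\sin\phi\,y$. Take $S\nu_\alpha=e(\phi)$ and $Su_\alpha=e(\phi+\theta_\alpha)$ with $\phi=\pi/4-\sigma/2$. Then $P_{\beta\alpha}-P'_{\beta\alpha}=\cos^2\phi-\cos^2(\phi+\sigma)=\sin\sigma$.
- If $\sigma>\pi/2$, choose a unit vector $y'\perp\nu_\beta$ with $\langle y|y'\rangle=-\cot\theta_\alpha\cot\theta_\beta$, which is possible because $n\ge3$. Take $S\nu_\alpha=\nu_\beta$ and $Su_\alpha=\cos\theta_\alpha\,\nu_\beta+\sin\theta_\alpha\,y'$. Then $P_{\beta\alpha}=1$ and $P'_{\beta\alpha}=0$.

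This proves Eq. (12). Its maximum over channels is $\mathsf s(2\max_\alpha\theta_\alpha)$. Every orthonormal basis occurs for some rival with $\Delta'=\Delta$ and $W'=W$, so minimizing gives $\mathsf s(2\theta_*)$. ∎

The antiunitary case is the transformation behind the generalized mass ordering degeneracy [15].

The distance $\mathcal D_{\rm NSI}$ depends only on $\mathcal N$, and not on the masses, the potential or the unitary part of $U$. Appendix B also gives
$$\max_{\alpha\ne\beta}|\mathcal N_{\alpha\beta}|\ \le\ \mathcal D_{\rm NSI}\ \le\ \frac{2}{1+\sqrt{\lambda_{\min}(\mathcal N)}}\ \max_\alpha\Big(\sum_{\beta\ne\alpha}|\mathcal N_{\alpha\beta}|^2\Big)^{1/2}.\tag{13}$$
If only one pair of flavors overlaps, then $\mathcal D_{\rm NSI}=|\mathcal N_{\alpha\beta}|$ exactly. The proportionality to off-diagonal elements suggested in Ref. [1] therefore holds uniformly in the profile, provided the unitary scenario may use NSI.

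### B. With standard interactions

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $W$, and let $w$ be a unit eigenvector for $\lambda_1$. Define
$$B=W-|w\rangle\langle w|,\qquad \kappa=\tfrac12\,\mathrm{spr}\,B=\tfrac12\,\mathrm{spr}\ \mathrm{diag}(\lambda_1-1,\lambda_2,\dots,\lambda_n).\tag{14}$$
Let $\vartheta$ be defined like $\theta_*$, but with the constraint $u_e=w$.

**Theorem 3.** *Let $\Delta$ and $w$ satisfy the hypotheses of Lemma 2, and let $m$ be the integer given there. For every $X\ge0$,*
$$\mathsf s(\kappa X)-(8m+4)\pi\kappa\ \le\ \mathcal D_{\rm std}(X)\ \le\ \mathsf s(\kappa X+2\vartheta).\tag{15}$$
*The lower bound holds in each single disappearance channel.*

*Proof.* For the upper bound, use Eq. (8) with $\Delta'=\Delta$ and the basis that defines $\vartheta$. Then $W-W'=B$.

For the lower bound we may assume $\kappa>0$. We consider any rival, of any finite dimension, that satisfies
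$$\mathrm{spr}\,W'\le1,\qquad e^{-i\Lambda W'}\propto I,\tag{16}$$
where $\Lambda$ is a positive multiple of $2\pi$. Standard rivals satisfy this with $\Lambda=2\pi$. We will show that its distance at depth $X$ is at least
$$\mathsf s(\kappa X)-(4m+2)\Lambda\kappa .\tag{17}$$
The idea is to combine a thick slab that the rival cannot see with a thin one in which it cannot oscillate faster than the nonunitary scenario.

*The profile.* Fix a flavor $\alpha$. Let $f_+$ and $f_-$ be orthonormal eigenvectors of $B$ for its largest and smallest eigenvalues. Introduce a reference scenario with vacuum term $\Delta$ and potential $W_0=|w\rangle\langle w|$. By Lemma 2 there are words $\omega_1,\omega_2$, with $m$ slabs each, whose reference evolution matrices obey
$$C_1\nu_\alpha\propto\frac{f_++f_-}{\sqrt2},\qquad C_2f_+\propto w .$$

Form $\check\omega_j$ by reversing $\omega_j$ and replacing each gap $\ell$ by $-\ell$ and each slab depth $t'$ by $\Lambda-t'$. Up to a phase, $\check\omega_j$ inverts $\omega_j$ in the reference scenario. By Eq. (16) it also does so in the rival, whatever its masses and mixing. The words $\omega_j$ and $\check\omega_j$ together have depth $m\Lambda$.

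Let $t\geq 0$ be a multiple of $\Lambda$ with $\kappa t\le\pi/2$, and put $\tau=\pi/2-\kappa t$. Send the neutrino through
$$\omega_1,\quad\text{slab }t,\quad\omega_2,\quad\text{slab }\tau,\quad\check\omega_2,\quad\check\omega_1,\tag{18}$$
in this order. The total depth is $t+\tau+2m\Lambda$.

*The rival.* The slab $t$ acts as a phase. Hence $S'$ is, up to a phase, a unitary conjugate of $e^{-i\tau W'}$. Lemma 1 with $\widetilde H=0$ gives
$$P'_{\alpha\alpha}\ge\cos^2(\tau/2).$$

*The nonunitary scenario.* Replace $W$ by $W_0$ in every slab except the slab $t$. By Lemma 1 and Eq. (7), this changes $P_{\alpha\alpha}$ by at most $\kappa(\tau+2m\Lambda)$.

Since $B$ commutes with $W_0$ and $t\in2\pi\mathbb Z$, we have $e^{-itW}=e^{-itB}$. Up to a phase, the modified evolution matrix is therefore
$$C_1^\dagger\,e^{-i\tau|f_+\rangle\langle f_+|}\,e^{-itB}\,C_1 .$$
It produces a relative phase $\tau+2\kappa t$ between $f_+$ and $f_-$, so its survival probability is $\cos^2(\tau/2+\kappa t)$.

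*The comparison.* By Eq. (7) and $\tau+\kappa t=\pi/2$,
$$P'_{\alpha\alpha}-P_{\alpha\alpha}\ge\sin\kappa t-\kappa\,(2m\Lambda+\pi/2).\tag{19}$$
If $X<2m\Lambda+\pi/2$, the bound (17) is negative and there is nothing to prove. Otherwise, take $t$ to be the largest multiple of $\Lambda$ not exceeding $\min\{X-2m\Lambda-\pi/2,\ \pi/(2\kappa)\}$. The word (18) then has depth at most $X$, and
$$\sin\kappa t\ge\mathsf s(\kappa X)-\kappa\,[(2m+1)\Lambda+\pi/2].$$
Inserting this in Eq. (19) and using $\pi\le\Lambda$ gives Eq. (17). ∎

To obtain Eq. (3), fix distinct $m_i^2$ and a unitary $U_0$ with all $(U_0)_{ei}\ne0$. Put $U=K^{1/2}U_0$ with $\epsilon=\|K-I\|$ small. Both potentials in Eq. (5) are within $O(\epsilon)$ of a standard one, whose largest eigenvalue is separated from the others by 1. Hence $\kappa$, $\vartheta$ and $\angle(w,\nu_e)$ are $O(\epsilon)$, and $m$ can be held fixed. Eq. (15) then gives Eq. (3), uniformly in $X$.

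In particular, for $\kappa>0$ the least depth at which every standard scenario fails by a given $p\in(0,1)$ is $\kappa^{-1}[\arcsin p+O(\epsilon)]$.

At unlimited depth there is no remainder.

**Corollary.** *For a controllable three-flavor scenario with either potential in Eq. (5),*
$$\mathcal D_{\rm std}(\infty)=\begin{cases}\mathsf s(2\vartheta),&\kappa=0,\\ 1,&\kappa>0.\end{cases}\tag{20}$$
*If two different values of $Y$ may occur along the path, the distance is 0 or 1. It is 0 precisely when $K\propto I$ for $W_{\rm L}$, and when $K$ is diagonal for $W_{\rm F}$.*

*Proof.* A standard rival at distance below 1 falls under case (b) of Theorem 2. The lower sign would require $\lambda_1=\lambda_2$, which is impossible because $\lambda_1>0>\lambda_2$. The upper sign requires $\kappa=0$ and $R^{-1}u_e\propto w$. Eqs. (12) and (8) then give Eq. (20).

With two compositions, the proof of Theorem 2 applies with one more generator. The standard potential is independent of $Y$ up to a multiple of $I$, so case (b) requires $W(Y_1)-W(Y_2)\propto I$. This difference is proportional to $U^\dagger U$ for $W_{\rm L}$ and to $(\overline U^\dagger\overline U)^{-1}$ for $W_{\rm F}$, which gives the stated conditions. Conversely, under these conditions the scenario is itself standard. ∎

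## VI. Three-flavor results

### A. The rate $\kappa$

Put $b=\sqrt{K_{ee}K_{\mu\mu}}$. The matrices $W_{\rm L}$ and $W_{\rm F}$ are similar to $VK/b$ and $V\mathcal N^{-1}$, respectively. Thus $\kappa$ is determined by $K$ and $Y$ alone.

With $k=K-I$, degenerate perturbation theory in the $\mu\tau$ block gives
$$\kappa_{\rm L}=\frac{Y\rho}{4}+\frac12\max\Big\{\frac{Y\rho}{2},\ \Big|\frac{1-Y}{2}(k_{ee}-k_{\mu\mu})+\frac Y4(k_{\tau\tau}-k_{\mu\mu})\Big|\Big\}+O(\epsilon^2),\tag{21}$$
$$\kappa_{\rm F}=\frac Y2|k_{\mu\tau}|+O(\epsilon^2),\tag{22}$$
where $\rho^2=\frac14(k_{\tau\tau}-k_{\mu\mu})^2+|k_{\mu\tau}|^2$. For isoscalar matter $\kappa_{\rm L}=\rho/2+O(\epsilon^2)$, which involves the same parameters as the leading-order potential of Ref. [5].

The set on which $\kappa_{\rm L}$ vanishes can be found to all orders:
$$\kappa_{\rm L}=0\iff K/b=aV^{-1}+zz^\dagger\quad\text{for some real $a$ and vector $z$ with } z^\dagger Vz=1 .\tag{23}$$
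Indeed, if $W_{\rm L}=aI+|w\rangle\langle w|$, then $a+1=\lambda_1>0$ and
$$K/b-aV^{-1}=\frac{U(I-aW_{\rm L}^{-1})U^\dagger}{b}=\frac{U|w\rangle\langle w|U^\dagger}{b\,(a+1)} .$$
This has the form $zz^\dagger$, with $z^\dagger Vz=\langle w|W_{\rm L}|w\rangle/(a+1)=1$. Conversely, the right side of Eq. (23) gives $VK/b$ the eigenvalues $a+1,a,a$. On this set, matter cannot amplify nonunitarity beyond $\mathsf s(2\vartheta)$.

As an example, take the benchmark of Ref. [1]: $K_{ee}=K_{\mu\mu}=0.96$ and $K_{\tau\tau}=1$, with $K_{e\mu}$ the only off-diagonal element. For $Y=1$ and $\gamma=|K_{e\mu}|/0.96\le1/4$, the exact values are
$$\mathcal D_{\rm NSI}=\gamma,\qquad\kappa_{\rm F}=\frac12\Big(\frac1{\sqrt{1-\gamma^2}}-1\Big),\qquad\kappa_{\rm L}=\frac14\Big(\frac{25}{24}-\sqrt{1-\gamma^2}\Big).\tag{24}$$

With $W_{\rm F}$, the effects disappear as $\gamma\to0$ for each fixed profile. They do not disappear uniformly, since $\mathcal D_{\rm std}(\infty)=1$ for every small $\gamma>0$.

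With $W_{\rm L}$, the rate is still $1/96$ at $\gamma=0$, where $\vartheta=0$. Eq. (15) then guarantees a single standard scenario accurate to about $0.007$ at $X=0.7$ and $0.2$ at $X=20$, in all channels and at all energies.

### B. High versus low scale nonunitarity

One may try to imitate a nonunitary $U$ by adding light sterile neutrinos to the rival. Its potential then has eigenvalues $1-Y/2$, $-Y/2$ and $0$. If $Y/2=p/q$ with integers $p$ and $q$, Eq. (16) holds with $\Lambda=2\pi q$. In particular $\Lambda=4\pi$ for isoscalar matter.

The lower bound (17) therefore applies, and **Eq. (3) is unchanged by any finite number of sterile neutrinos, with any masses and mixing**. This is consistent with the leading-order equivalence between averaged sterile oscillations and nonunitarity [3,16]. That equivalence requires the potential to be small compared with the sterile splittings, whereas our slabs probe the opposite regime.

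Even sterile neutrinos and NSI together cannot remove an overlap. Any unitary scenario has $P'_{\alpha\eta}+P'_{\beta\eta}\le1$ for $\alpha\ne\beta$. In a controllable nonunitary scenario, $\nu_\eta$ can be steered to the top eigenvector of $|\nu_\alpha\rangle\langle\nu_\alpha|+|\nu_\beta\rangle\langle\nu_\beta|$, where the same sum is $1+|\mathcal N_{\alpha\beta}|$. The distance is thus at least $\frac12\max_{\alpha\ne\beta}|\mathcal N_{\alpha\beta}|$. By Eq. (13), sterile states can lower $\mathcal D_{\rm NSI}$ by at most a factor $2\sqrt2+O(\epsilon)$.

## VII. Conclusions

We have determined when nonunitarity is exactly hidden and how far it is from unitarity otherwise. Two quantities govern the answer. The overlaps of the flavor states set a distance $\mathsf s(2\theta_*)$ that no choice of masses, mixing or matter NSI can reduce. The eigenvalues of the potential set a rate $\kappa$ at which the distance from all standard scenarios grows with column depth.

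The upper bounds apply to every profile, including terrestrial ones. The lower bounds use designed profiles and coherent propagation, and they are not sensitivity forecasts. We have not optimized the constant $m$, so Theorem 3 is sharp at large depth, while at terrestrial depths only its upper bound is informative. The exact distance at small depth remains open, as does the exact distance when sterile states and NSI are both allowed.

## Appendix A: Proof of Lemma 2

The argument is a version of standard results on controllability and uniform finite generation of compact groups [17]. We give it in full.

Let $\mathfrak h$ be the real Lie algebra generated by $i\Delta$ and $iww^\dagger$. It is invariant under conjugation by $e^{-i\ell\Delta}$. It therefore contains $iw_jw_j^\dagger$, where $w_j=e^{-ijh\Delta}w$ and $j=0,\dots,n-1$. For small $h>0$, none of these vectors is orthogonal to $w_0$, and they are linearly independent by the Vandermonde determinant.

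Let $L_j$ be the span of $w_0,\dots,w_{j-1}$, with projector $P_j$. Suppose that $\mathfrak h$ contains all anti-Hermitian operators supported on $L_j$, as it does for $j=1$. Write $w_j=p+q$ with $p\in L_j$ and $q\perp L_j$. Both parts are nonzero, and
$$[iP_j,\,iw_jw_j^\dagger]=qp^\dagger-pq^\dagger\in\mathfrak h .$$
Conjugating by unitary operators on $L_j$ and rescaling gives $qx^\dagger-xq^\dagger\in\mathfrak h$ for all $x\in L_j$. The choice $x=ip$ shows that $i(pq^\dagger+qp^\dagger)\in\mathfrak h$. Subtracting this and $ipp^\dagger$ from $iw_jw_j^\dagger$ leaves $iqq^\dagger\in\mathfrak h$. The hypothesis thus holds for $L_{j+1}$, and by induction $\mathfrak h=u(n)$.

The evolution matrices of words form a group $\Gamma$, because slabs are $2\pi$-periodic and gaps may be negative. Consider the real span of the traceless parts of $iCww^\dagger C^\dagger$ for $C\in\Gamma$. It is invariant under $\Gamma$, and hence under commutators with $\mathfrak h$. Being a nonzero ideal, it equals $su(n)$.

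Choose $C_1,\dots,C_d$, with $d=n^2-1$, that give a basis. The map
$$(t_1,\dots,t_d)\mapsto\prod_jC_j\,e^{-it_jww^\dagger}C_j^\dagger\in PU(n)$$
sends the origin to the identity and has invertible derivative there. Keep the gap lengths and slab depths in the $C_j$ fixed and vary $w$. By the inverse function theorem with parameters, the image contains one neighborhood $O$ of the identity for all nearby $w$.

Since $PU(n)$ is compact and connected, a finite power of $O$ covers it. This bounds the number of slabs. Shorter words can be padded with slabs of zero depth. ∎

## Appendix B: The closest orthonormal basis

This problem is related to weighted least-squares measurements [18] and minimax state discrimination [19]. We derive the form used in the text.

For $Q=\mathrm{diag}(q_\alpha)\ge0$, the polar decomposition of $\overline U^\dagger Q$ gives
$$f(q)\equiv\mathrm{Tr}\sqrt{Q\,\mathcal NQ}=\max_{\{u_\alpha\}}\sum_\alpha q_\alpha\,\mathrm{Re}\langle u_\alpha|\nu_\alpha\rangle .\tag{B1}$$
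Let $f_{\min}$ be the minimum of $f$ on the simplex $\sum_\alpha q_\alpha=1$. Inserting the basis that defines $\theta_*$, with nonnegative overlaps, gives $\cos\theta_*\le f_{\min}$.

For the converse, minimize $f$ on the part of the simplex where all $q_\alpha\ge\delta>0$. At the minimizer $q^\delta$, let $\{u_\alpha\}$ attain the maximum in Eq. (B1), and put $g_\alpha=\mathrm{Re}\langle u_\alpha|\nu_\alpha\rangle$.

The function $f$ is smooth near $q^\delta$. It lies above $\sum_\alpha q_\alpha g_\alpha$ and touches it at $q^\delta$, so its gradient there is $g$. Optimality then gives
$$\sum_\beta q_\beta g_\beta\ge f(q^\delta)\ge f_{\min}$$
for every allowed $q$. Taking $q_\beta=\delta+(1-n\delta)\delta_{\alpha\beta}$ yields $(1-n\delta)g_\alpha+n\delta\ge f_{\min}$ for each $\alpha$. Letting $\delta\to0$ proves Eq. (11).

For the lower bound in Eq. (13), the triangle inequality gives
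$$\pi/2=\angle(u_\alpha,u_\beta)\le2\theta_*+\arccos|\mathcal N_{\alpha\beta}| .$$

For the upper bound, use Löwdin's basis [20], given by the columns of $\overline U^\dagger\mathcal N^{-1/2}$. It has $\cos\theta_\alpha=(\mathcal N^{1/2})_{\alpha\alpha}$, so
$$\sin^2\theta_\alpha=\sum_{\beta\ne\alpha}|(\mathcal N^{1/2})_{\alpha\beta}|^2\le[(\mathcal N^{1/2}-I)^2]_{\alpha\alpha}\le\frac{[(\mathcal N-I)^2]_{\alpha\alpha}}{\big(1+\sqrt{\lambda_{\min}(\mathcal N)}\big)^2}.$$
The bound follows from $\mathsf s(2\theta)\le2\sin\theta$.

If only one pair overlaps, with modulus $\gamma$, this basis gives $\cos\theta=(\sqrt{1+\gamma}+\sqrt{1-\gamma})/2$ for that pair. Then $\sin2\theta=\gamma$, which meets the lower bound.
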